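\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amssymb, amsthm, mathrsfs, enumerate, hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\NB}{\mathscr N(\mathscr B,\mathscr B')}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ent}{ent}

\title{\bf Optimal Fourier decay on partly normal numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\NB$ be the set of numbers that are normal in the bases of $\mathscr B$ and in none of the bases of $\mathscr B'\neq\emptyset$. Pramanik and Zhang proved that this set, when non-empty, carries a measure whose Fourier coefficients tend to zero, and asked for the optimal rate. We determine all possible rates. For a positive non-increasing function $\phi$, a non-empty set $\NB$ carries a probability measure with $|\widehat\mu(n)|\le\phi(|n|)$ for all $n\ne0$ if and only if $\sum\phi(n)/(n\log n)=\infty$.

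We also find the exact condition under which a given rate can coexist with a given ball condition, and, for $\mathscr B\ne\emptyset$, the exact condition under which the closed support of $\mu$ can lie in $\NB$. The same results hold for simple normality. Finally, we characterize the digit statistics that can be prescribed in all bases at once on a set carrying a Rajchman measure. The measures are averages of products of trigonometric polynomials placed at random scales.
\end{abstract}

\noindent{\small 2020 \emph{Mathematics Subject Classification}: 42A63, 11K16, 28A78, 42A55.}

\section{Introduction}

For an integer base $b\ge2$, each $x\in[0,1)$ has a unique expansion
\[
x=\sum_{j\ge1}x_jb^{-j},\qquad x_j\in\Z_b:=\{0,1,\dots,b-1\},
\]
with infinitely many digits different from $b-1$. The number $x$ is \emph{simply normal} in base $b$ if each digit appears with limiting frequency $1/b$. It is \emph{normal} in base $b$ if, for all $k$, each word of length $k$ appears with limiting frequency $b^{-k}$. By Borel's theorem, Lebesgue-almost every number is \emph{absolutely normal}, that is, normal in all bases; see \cite{Bugeaud} for background. This article asks how closely a measure can resemble Lebesgue measure, in its Fourier coefficients and on small intervals, if its typical points are normal only in certain bases.

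We identify $[0,1)$ with $\T=\mathbb R/\Z$ and write
\[
\widehat\mu(n):=\int e(nx)\,d\mu(x),\qquad e(t):=e^{-2\pi it},\quad n\in\Z.
\]
A set \emph{carries} $\mu$ if its complement is $\mu$-null. The notation $\supp\mu$ is reserved for the closed support. A measure is \emph{Rajchman} if $\widehat\mu(n)\to0$ as $|n|\to\infty$.

\subsection{On a question of Pramanik and Zhang}

For $\mathscr B,\mathscr B'\subseteq\N\setminus\{1\}$, let $\NB$ consist of the numbers that are normal in every base of $\mathscr B$ and in no base of $\mathscr B'$. Write $b\sim b'$ if $\log b/\log b'$ is rational. Following \cite{PZ2}, call $(\mathscr B,\mathscr B')$ \emph{compatible} if $b\not\sim b'$ for all $b\in\mathscr B$, $b'\in\mathscr B'$. Schmidt \cite{S1,S2} showed that $\NB$ is non-empty exactly for compatible pairs, and Pollington \cite{Pollington} showed that it then has Hausdorff dimension one.

Kahane and Salem \cite{KS} asked whether the non-normal numbers are null for every Rajchman measure. Lyons \cite{Lyons} gave a counterexample in base 2. Pramanik and Zhang \cite[Theorem 1.1]{PZ2} then proved that $\NB$ carries a Rajchman probability measure for every compatible pair. They gave a rate of decay in two cases:
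\begin{itemize}
\item $(\log\log|n|)^{-1+\kappa}$ for every $\kappa>0$, when $\mathscr B$ and $\mathscr B'$ are the odd and the even bases \cite{PZ1};
\item $(\log\log\log|n|)^{-1}$, for the numbers that are normal in no base \cite{PZ2}.
\end{itemize}
In the remarks following their theorem, they asked whether the second rate is optimal, and posed the problem of finding the optimal decay for general sets of partial normality. Our first theorem solves this problem.

A \emph{rate} is any non-increasing function $\phi:[1,\infty)\to(0,1]$.

\begin{theorem}\label{thm1}
Let $(\mathscr B,\mathscr B')$ be compatible with $\mathscr B'\ne\emptyset$, and let $\phi$ be a rate. Then $\NB$ carries a probability measure $\mu$ with
\begin{equation}\label{decay}
|\widehat\mu(n)|\le\phi(|n|)\quad\text{for all }n\in\Z\setminus\{0\}
\end{equation}
if and only if
\begin{equation}\label{div}
\sum_{n\ge2}\frac{\phi(n)}{n\log n}=\infty .
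\end{equation}
\end{theorem}

\noindent\emph{Remarks:}
\begin{enumerate}[1.]
\item The answer does not depend on the pair. In every case one can have
\[
\widehat\mu(n)=O\Bigl(\frac1{\log\log|n|\,\log\log\log|n|}\Bigr),
\]
and the last factor cannot be raised to a power larger than one. In particular, neither of the two rates listed above is optimal.
\item The necessity of \eqref{div} is known. It comes from the criterion of Davenport, Erd\H os and LeVeque \cite{DEL}; see \cite{Lyons}. Lyons also obtained the converse for the single set $\mathscr N(\emptyset,\{2\})$, under a mild additional condition; see also the account in \cite{GMSZ}. What is new here is sufficiency for every pair and every rate.
\item The recent papers \cite{BBL,LX} treat a complementary problem, namely normality for measures with no Fourier decay.
\end{enumerate}

\subsection{Ball conditions and simple normality}

For each fixed $\eta>0$, the Rajchman measure of \cite[Theorem 1.3]{PZ2} can be made to satisfy $\mu(I)\le C|I|^{1-\eta}$. We determine which ball conditions can accompany a given rate. A \emph{gauge} is a non-decreasing function $g:(0,1]\to(0,\infty)$ such that $g(r)/r$ is non-increasing. The choice $g\equiv1$ is permitted. The associated ball condition is
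\begin{equation}\label{ball}
\mu(I)\le Cg(|I|)\quad\text{for some $C$ and all arcs }I\subseteq\T.
\end{equation}
For $0<\eta<1$, put
\[
\mathcal A_\eta:=\{n\ge2:\ g(1/n)\ge n^{\eta-1}\}.
\]

We also refine the sets $\NB$. Let $\mathscr R$ be the set of bases that are not perfect powers, so that every base is a power of a unique $s\in\mathscr R$. For a set of bases $\mathscr S$, let $\mathscr N_1(\mathscr S)$ consist of the numbers that are simply normal in the bases of $\mathscr S$ and in no others. Call $\mathscr S$ \emph{admissible} if for each $s\in\mathscr R$ the set
\[
\mathfrak M(s):=\{m\in\N: s^m\in\mathscr S\}
\]
is either all of $\N$, or is finite (possibly empty) and closed under taking divisors. Becher, Bugeaud and Slaman \cite{BBS} proved that $\mathscr N_1(\mathscr S)$ is non-empty exactly for admissible $\mathscr S$, and that it then has full dimension.

\begin{theorem}\label{thm2}
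Let $E$ be either a set $\NB$ as in Theorem \ref{thm1}, or a set $\mathscr N_1(\mathscr S)$ with $\mathscr S\ne\N\setminus\{1\}$ admissible. Let $\phi$ be a rate and $g$ a gauge.
\begin{enumerate}[(a)]
\item If
\begin{equation}\label{joint}
\sum_{n\in\mathcal A_\eta}\frac{\phi(n)}{n\log n}=\infty\quad\text{for some }\eta\in(0,1),
\end{equation}
then $E$ carries a probability measure obeying \eqref{decay} and \eqref{ball}.
\item If \eqref{joint} fails, then every probability measure obeying $\widehat\mu(n)=O(\phi(|n|))$ and \eqref{ball} is carried by the absolutely normal numbers, and so vanishes on $E$.
\end{enumerate}
\end{theorem}

\noindent\emph{Remarks:}
\begin{enumerate}[1.]
\item Theorem \ref{thm1} is the case $g\equiv1$.
\item For $g(r)=r^{1-\eta}$, condition \eqref{joint} reduces to \eqref{div}. Thus a Frostman exponent arbitrarily close to one costs nothing in the rate.
\end{enumerate}

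\subsection{Closed sets of partly normal numbers}

The results so far concern almost every point. One may ask instead that \emph{every} point of $\supp\mu$ have the prescribed normality. Call a rate \emph{subpolynomial} if $\log\phi(t)/\log t\to0$ as $t\to\infty$.

\begin{theorem}\label{thm3}
\begin{enumerate}[(a)]
\item If $\phi$ is subpolynomial, the measure in Theorem \ref{thm2}(a) can be chosen with $\supp\mu\subseteq E$.
\item Let $\mu$ be a probability measure with $\widehat\mu(n)=O(\phi(|n|))$, and let $b\ge2$. If every point of $\supp\mu$ is simply normal in base $b$, then $\phi$ is subpolynomial.
\end{enumerate}
\end{theorem}

\noindent\emph{Remark:} Suppose that $\mathscr B$ (respectively $\mathscr S$) is non-empty. Then a compact subset of $E$ supports a probability measure obeying \eqref{decay} if and only if $\phi$ is subpolynomial and satisfies \eqref{div}. When no normality at all is demanded, we prove only the sufficiency of this pair of conditions.

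\subsection{Measures with prescribed digit statistics}

Our last theorem prescribes how normality fails in each base. For $s\in\mathscr R$, the statistics of $x$ in all the bases $s^k$ can be recorded in one object. Let $\widehat\Z=\varprojlim\Z/k\Z$, let $\sigma$ be the shift on $\Z_s^{\N}$, and put
\[
\mathbb X_s:=\Z_s^{\N}\times\widehat\Z,\qquad \tau(y,z):=(\sigma y,z+1).
\]
The second coordinate keeps track of the position modulo every $k$. If $y$ is the digit sequence of $x$ in base $s$, let $V_s(x)$ be the set of weak$^*$ limit points of
\[
\mathcal E_N^s(x):=\frac1N\sum_{0\le n<N}\delta_{\tau^n(y,0)}.
\]
It is standard that $V_s(x)$ is a non-empty, compact, connected set of $\tau$-invariant probability measures \cite{Sigmund}. Let $\mathfrak m_s$ be the product of the uniform Bernoulli measure and Haar measure. For an invariant measure $\nu$, let $\dim\nu$ be the entropy of its projection to $\Z_s^\N$, divided by $\log s$.

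Given any family $\mathcal V=(V_s)_{s\in\mathscr R}$, where $V_s$ is a set of probability measures on $\mathbb X_s$, put
\[
\mathscr G(\mathcal V):=\{x: V_s(x)=V_s\text{ for all }s\in\mathscr R\}.
\]

\begin{theorem}\label{thm4}
The set $\mathscr G(\mathcal V)$ carries a Rajchman probability measure if and only if
\begin{equation}\label{Vcond}
\text{each $V_s$ is a compact connected set of invariant measures containing $\mathfrak m_s$.}
\end{equation}
Suppose that \eqref{Vcond} holds and that $V_s\ne\{\mathfrak m_s\}$ for some $s$. Then:
\begin{enumerate}[(a)]
\item $\mathscr G(\mathcal V)$ carries a probability measure obeying \eqref{decay} if and only if \eqref{div} holds.
\item $\mathscr G(\mathcal V)$ has Hausdorff dimension $d(\mathcal V):=\inf\{\dim\nu: s\in\mathscr R,\ \nu\in V_s\}$.
\item For any $\alpha\in(0,d(\mathcal V))$, the measure in (a) can be chosen with $\mu(I)\le C|I|^\alpha$. If $\phi$ is subpolynomial, one can also arrange that $\supp\mu\subseteq\mathscr G(\mathcal V)$.
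\end{enumerate}
\end{theorem}

\noindent\emph{Remark:} Condition \eqref{Vcond} imposes no relation between different $s\in\mathscr R$. For a single base, and without Fourier decay, the realization of connected sets of limit measures and dimension formulas of this kind go back to Colebrook \cite{Colebrook} and Sigmund \cite{Sigmund}.

\subsection{Proof overview and layout of the article}

To destroy normality in a base $S$, it suffices to bias the digits in positions $L+1,\dots,2L$ for infinitely many $L$. One such bias can be produced by a trigonometric polynomial whose non-zero frequencies occupy an interval of bounded length on the scale $\log\log|n|$. If $L$ is random, the averaged Fourier coefficient at $n$ is at most the probability that this interval contains $n$. Condition \eqref{div} says exactly that these probabilities can be kept below $\phi$ and still add up to one.

The idea of switching on a bias with small probability is due to Lyons \cite{Lyons}, and it also underlies the skewed measures of \cite{PZ2}. The use of Riesz products to separate bases is due to Brown, Moran and Pearce \cite{BMP}. In our construction, each stage serves one base and selects exactly one position from a long list of candidates. The candidates within a stage are closely spaced, which gives the optimal rate. Different stages are very far apart, which allows normality to be checked one polynomial at a time.
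\begin{enumerate}[1.]
\item \emph{Part I (Sections \ref{sec-block}--\ref{sec-proofs})} constructs the measures, lists their properties, and deduces the theorems from them.
\item \emph{Part II (Sections \ref{sec-ball}--\ref{sec-fourier})} proves these properties, given one large deviation estimate.
\item \emph{Part III (Sections \ref{sec-LD}--\ref{sec-nec})} proves that estimate and the necessary conditions.
\end{enumerate}
Unsubscripted constants $C,c>0$ may change from line to line.

\part{Staggered measures}

\section{The building block}\label{sec-block}

\subsection{Tests}
A \emph{test} is a quadruple $\theta=(b,w,a,k)$, where $b\in\mathscr R$ is its base, $w$ is a non-empty word over $\Z_b$, and $0\le a<k$ are integers. With $x_j$ the digits of $x$ in base $b$, put
\[
F_N(x;\theta):=\frac1N\#\{0\le n<N:\ n\equiv a\ (\mathrm{mod}\ k),\ x_{n+1}\cdots x_{n+|w|}=w\},\qquad u(\theta):=\frac{b^{-|w|}}k .
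\]
Fix an enumeration $\theta_1,\theta_2,\dots$ of all tests. We note three facts.
\begin{itemize}
\item $x$ is simply normal in base $b^m$ if and only if $F_N(x;\theta)\to u(\theta)$ for all $\theta=(b,w,0,m)$ with $|w|=m$.
\item If $F_N(x;\theta)\to u(\theta)$ for all tests, then $x$ is absolutely normal.
\item Let $[w]$ be the cylinder of $w$, and let $[\theta]:=[w]\times(a+k\widehat\Z)\subseteq\mathbb X_b$. Then $\mathcal E^b_N(x)[\theta]=F_N(x;\theta)$ and $\mathfrak m_b[\theta]=u(\theta)$. Weak$^*$ convergence on $\mathbb X_b$ is the same as convergence on all the sets $[\theta]$.
\end{itemize}

\subsection{Patterns and blocks}
A \emph{pattern} $\Pi=(S,A,p_1,\dots,p_{\mathtt r})$ consists of integers $S,A\ge2$ and strictly positive probability vectors $p_1,\dots,p_{\mathtt r}$ on $\Z_S$. Given a \emph{position} $L\in\N$, set
\[
q:=S^L,\qquad M:=A^{\mathtt r}L,\qquad D:=S^{4M},\qquad J(L):=[q^{1/4},D^4].
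\]
We call $J(L)$ the \emph{window} of $L$. Let $\lambda_L$ be the law of $\sum_{m\ge1}d_mS^{-m}$, where the digits $d_m$ are independent, $d_m$ has law $p_i$ if $A^{i-1}L<m\le A^iL$, and all other digits are uniform. Its density $f_L$ has period $1/q$ and is constant on the $S$-adic intervals of length $S^{-M}$. The \emph{block} at position $L$ is the Fej\'er mean
\[
P_L:=f_L*\mathcal K_D,\qquad \mathcal K_D(t):=\sum_{|k|<D}\Bigl(1-\frac{|k|}D\Bigr)e(kt).
\]
It is a probability density of period $1/q$, with $\|P_L\|_\infty\le\|f_L\|_\infty$. Its frequencies are multiples of $q$ of modulus at most $D-q$. For a gauge $g$, define
\[
\Delta_g(P_L):=\sup\Bigl\{\frac1{g(|I|)}\Bigl|\int_I(P_L-1)\Bigr|:\ I\text{ an arc},\ 0<|I|\le1/q\Bigr\}.
\]

\begin{lemma}\label{lem-block}
\begin{enumerate}[(a)]
\item For every arc $I$, we have $\bigl|\int_I(P_L-1)\bigr|\le\min\{1/q,\ \Delta_g(P_L)g(|I|)\}$.
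\item There is $\vartheta=\vartheta(\Pi)>0$ such that $\int_BP_L\le2\lambda_L(B)^\vartheta$ for all $L$ and all Borel sets $B$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) After removing whole periods, we may assume $|I|\le1/q$. Then $\int_IP_L$ and $|I|$ both lie in $[0,1/q]$, and both bounds follow.

(b) We have $\mathcal K_D(t)\le1/(4Dt^2)$ for $|t|\le\frac12$. Hence $\int|t|\mathcal K_D(t)\,dt\le1/(2\sqrt D)$ by the Cauchy--Schwarz inequality. The total variation of $f_L$ is at most $2S^M$, so $\|P_L-f_L\|_1\le S^M/\sqrt D=S^{-M}$.

Let $S^{-a}$ be the smallest entry of the vectors $p_i$; note that $a\ge1$. Then $S^{(1-a)M}\le f_L\le S^M$, so that $P_L\le S^{aM}f_L$. Therefore
\[
\int_BP_L\le\min\bigl\{S^{aM}\lambda_L(B),\ \lambda_L(B)+S^{-M}\bigr\}.
\]
Use the first bound if $\lambda_L(B)\le S^{-(a+1)M}$ and the second otherwise. This gives the claim with $\vartheta=1/(a+1)$.
\end{proof}

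The \emph{target} of a test $\theta$ with base $b$ is
\[
\overline F_N(\theta;\Pi,L):=\begin{cases}\int F_N(x;\theta)\,d\lambda_L(x)&\text{if $S$ is a power of $b$},\\ u(\theta)&\text{otherwise.}\end{cases}
\]
The following estimate is proved in Section \ref{sec-LD}. Its uniformity in $L$ is essential.

\begin{proposition}\label{prop-LD}
For every pattern $\Pi$, test $\theta$ and $\eps>0$, there are $C,c>0$ such that for all $L,N\in\N$ the set $B=\{x:|F_N(x;\theta)-\overline F_N(\theta;\Pi,L)|>\eps\}$ obeys $\int_BP_L\le Ce^{-cN}$.
\end{proposition}

\section{Construction of a staggered measure}\label{sec-constr}

\subsection{The parameters}
The construction takes as input a rate $\phi$, a gauge $g$, a set $\mathcal A\subseteq\N\setminus\{1\}$, and patterns $\Pi_1,\Pi_2,\dots$. Objects attached to $\Pi_j$ receive the index $j$, as in $S_j$, $P_{j,L}$ and $J_j(L)$. A position $L$ is \emph{allowed} for a pattern if $\mathcal A\cap(q^{1/2},q]\ne\emptyset$. We make two assumptions:
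\begin{gather}
\sum_{n\in\mathcal A}\frac{\phi(n)}{n\log n}=\infty,\label{H1}\\
\text{for each $j$,}\quad\Delta_g(P_{j,L})\to0\ \text{ as $L\to\infty$ through allowed positions.}\label{H2}
\end{gather}
Put $\rho:=\phi$ if $\phi$ is subpolynomial, and $\rho:\equiv1$ otherwise. In both cases $\rho$ is a subpolynomial rate.

\subsection{Choosing the positions}

\begin{lemma}\label{lem-select}
Assume \eqref{H1}. For every pattern and every $L_0$, there is a finite set $\Lambda$ of allowed positions $L\ge L_0$ with pairwise disjoint windows, and a probability vector $(\mathtt w(L))_{L\in\Lambda}$, such that
\begin{equation}\label{weights}
\mathtt w(L)\le\tfrac14\phi(t)\quad\text{for all }L\in\Lambda,\ t\in J(L).
\end{equation}
\end{lemma}

\begin{proof}
Put $y_i:=S^{2^i}$. Let $\mathcal I$ be the set of $i\ge1$ for which the position $2^i$ is allowed, that is, for which $\mathcal A$ meets $(y_{i-1},y_i]$. The sum of $1/(n\log n)$ over such an interval is at most $\log2$. So \eqref{H1} gives $\sum_{i\in\mathcal I}\phi(y_{i-1})=\infty$.

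Choose $k$ with $2^k>64A^{\mathtt r}$. Then $J(2^i)\subseteq[y_i^{1/4},y_{i+k}^{1/4})$. The differences $\phi(y_{i-1})-\phi(y_{i+k})$ are non-negative, and their sum over all $i\geq 1$ is at most $k+1$. Hence $\sum_{i\in\mathcal I}\phi(y_{i+k})=\infty$, and this sum diverges along some residue class modulo $k$.

Take a finite set of $i\in\mathcal I$ in that class, all with $2^i\ge L_0$, over which the sum is at least 4. Let $\Lambda$ consist of the corresponding positions $2^i$, and let $\mathtt w(2^i)$ be proportional to $\phi(y_{i+k})$.
\end{proof}

\subsection{The exceptional sets}
For $j,L,N\in\N$, consider the set of $x$ such that
\[
|F_N(x;\theta_i)-\overline F_N(\theta_i;\Pi_j,L)|>1/j\quad\text{for some }i\le j.
\]
Let $b_i$ and $w_i$ be the base and the word of $\theta_i$. The function $F_N(\cdot;\theta_i)$ is constant on the $b_i$-adic intervals of length $b_i^{-N-|w_i|}$. So the set is a union of at most $H_j^N$ intervals, where $H_j:=\sum_{i\le j}b_i^{1+|w_i|}$. Enlarge these slightly to open arcs, and call their union $U(j,L,N)$. By Proposition \ref{prop-LD}, this can be done so that
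\begin{equation}\label{U-bound}
\int_{U(j,L,N)}P_{j,L}\le C_je^{-c_jN},
\end{equation}
with $C_j,c_j>0$ independent of $L$ and $N$.

\subsection{The iteration}
We choose integers $T_j$ and finite sets of positions $\Lambda_j$ in the order
\[
T_1\to\Lambda_1\to T_2\to\Lambda_2\to\cdots.
\]
Suppose that the stages before the $j$th are complete. Fix a number $\Gamma_j\ge2$ that exceeds all earlier $T_i$, all points of the earlier windows, and $\|R\|_\infty+\|R'\|_\infty$ for each of the finitely many products $R=\prod_{i<j}P_{i,L_i}$ with $L_i\in\Lambda_i$. Since $\rho$ is subpolynomial, we can choose $T_j$ with
\begin{equation}\label{T-choice}
T_j\ge\max\{\Gamma_j,jS_j\},\qquad\Gamma_jC_je^{-c_jN}\le N^{-2}\rho(H_j^{2N})\quad\text{for all }N\ge T_j.
\end{equation}
For $j=1$ we also require
\begin{equation}\label{T1}
T_1\ge17,\qquad 20t^{-1/4}\le\rho(t)/8\quad\text{for all }t\ge2^{T_1}.
\end{equation}
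Next apply Lemma \ref{lem-select} to $\Pi_j$, obtaining $\Lambda_j$ and weights $\mathtt w_j$. By \eqref{H2}, we can take $L_0$ so large that each $L\in\Lambda_j$ satisfies, with $q=S_j^L$,
\begin{equation}\label{L-choice}
L\ge T_j,\qquad q^{1/4}>2^j\Gamma_j,\qquad\Gamma_j\Delta_g(P_{j,L})\le2^{-j},\qquad H_j^{T_j}q^{-1/2}\le T_j^{-2}\rho(H_j^{2T_j}).
\end{equation}
This completes stage $j$. The windows $J_j(L)$, for $j\ge1$ and $L\in\Lambda_j$, are pairwise disjoint. Moreover, if $S_j=s^\ell$, then
\begin{equation}\label{era}
T_j\le\ell L\le\ell A_j^{\mathtt r_j}L<T_{j+1}\quad\text{for }L\in\Lambda_j,\qquad \ell/T_j\le1/j.
\end{equation}

\subsection{The limiting measure}
Equip the compact space $\Omega:=\prod_j\Lambda_j$ with the product $\mathbb P$ of the weights $\mathtt w_j$. For $\omega=(L_j)\in\Omega$, let $P_j,q_j,D_j$ be the objects attached to $\Pi_j$ and $L_j$. Put
\[
R_0:=1,\qquad D_0:=1,\qquad R_j:=P_1\cdots P_j.
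\]
Since $D_{j-1}<\Gamma_j<q_j/2$, induction shows that $\deg R_j<D_j$ and that
\begin{equation}\label{spectrum}
R_j-R_{j-1}=R_{j-1}(P_j-1)\ \text{ has all its frequencies in }\ q_j/2<|n|<D_j.
\end{equation}
So each $R_j$ is a probability density, and each coefficient $\widehat R_j(n)$ is eventually constant in $j$, uniformly in $\omega$. Thus $R_j\,dx$ converges weak$^*$ to a probability measure $\mu_\omega$ that depends continuously on $\omega$.

\begin{definition}
The \emph{staggered measure} associated with these choices is $\mu:=\int\mu_\omega\,d\mathbb P(\omega)$. For $N\ge T_1$, let $j(N)$ be the index $j$ with $T_j\le N<T_{j+1}$. A point $x$ \emph{follows} $\omega$ if
\[
F_N(x;\theta)-\overline F_N(\theta;\Pi_{j(N)},L_{j(N)})\to0\quad\text{as $N\to\infty$, for every test }\theta.
\]
\end{definition}

\section{Properties of staggered measures}\label{sec-props}

In the first four propositions, $\mu$ is a staggered measure built under \eqref{H1} and \eqref{H2}. They are proved in Part II.

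\begin{proposition}[Ball condition]\label{prop-ball}
For every arc $I$, we have $\mu(I)\le|I|+g(|I|)$. In particular \eqref{ball} holds, since $|I|\le g(|I|)/g(1)$.
\end{proposition}

\begin{proposition}[Digit frequencies]\label{prop-follow}
For every $\omega$, $\mu_\omega$-almost every point follows $\omega$.
\end{proposition}

\begin{proposition}[Fourier decay]\label{prop-decay}
For all $n\ne0$, we have $|\widehat\mu(n)|\le\frac14\phi(|n|)$.
\end{proposition}

\begin{proposition}[Closed support]\label{prop-closed}
If $\phi$ is subpolynomial, there is a probability measure $\widetilde\mu\le2\mu$ obeying \eqref{decay} such that every point of $\supp\widetilde\mu$ follows some $\omega\in\Omega$.
\end{proposition}

The converse statements rest on a result about arbitrary measures, proved in Section \ref{sec-nec}. Its first part is well known; compare \cite{Lyons}.

\begin{proposition}\label{prop-nec}
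Let $\mu$ be any probability measure on $\T$.
\begin{enumerate}[(a)]
\item If $\mu$ is Rajchman, then for $\mu$-almost every $x$ we have $\mathfrak m_s\in V_s(x)$ for all $s\in\mathscr R$.
\item If $\widehat\mu(n)=O(\phi(|n|))$, \eqref{ball} holds and \eqref{joint} fails, then for $\mu$-almost every $x$ we have $F_N(x;\theta)\to u(\theta)$ for all tests $\theta$.
\end{enumerate}
\end{proposition}

\section{Conditional proofs of the theorems}\label{sec-proofs}

\subsection{Proofs of Theorems \ref{thm1}, \ref{thm2} and \ref{thm3}(a)}

Theorem \ref{thm2}(b) is immediate from Proposition \ref{prop-nec}(b), and Theorem \ref{thm1} is a special case of Theorem \ref{thm2}. It remains to prove Theorems \ref{thm2}(a) and \ref{thm3}(a).

It suffices to treat $E=\mathscr N_1(\mathscr S)$. Indeed, given $(\mathscr B,\mathscr B')$, let $\mathscr S$ consist of the bases $b$ with $b\not\sim b'$ for all $b'\in\mathscr B'$. This set is admissible, is disjoint from $\mathscr B'$, and contains all powers of the bases in $\mathscr B$. A number that is simply normal in all powers of $b$ is normal in base $b$ \cite[Chapter 4]{Bugeaud}. Hence $\mathscr N_1(\mathscr S)\subseteq\NB$.

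Take $\eta$ as in \eqref{joint} and set $\mathcal A:=\mathcal A_\eta$, so that \eqref{H1} holds. By Propositions \ref{prop-ball}--\ref{prop-closed}, we only need patterns obeying \eqref{H2} for which every point that follows some $\omega$ lies in $\mathscr N_1(\mathscr S)$.

\subsubsection*{The patterns}
Let $s^n\notin\mathscr S$, with $s\in\mathscr R$. By admissibility, $\mathfrak M(s)$ is finite and contains no multiple of $n$. Let $\ell$ be a common multiple of $n$ and the elements of $\mathfrak M(s)$. Put $S:=s^\ell$, and identify $\Z_S$ with the words $v=v_1\cdots v_\ell$ over $\Z_s$. Define $\zeta(0)=1$, $\zeta(1)=-1$, and $\zeta(d)=0$ for the other $d\in\Z_s$. Choose $\delta>0$ with $\delta\ell<1$ and $1+\delta\ell\le S^{\eta/4}$, and set
\[
p(v):=\frac1S\Bigl(1+\delta\sum_{i=1}^\ell\zeta(v_i)\cos\frac{2\pi i}n\Bigr).
\]
This is a strictly positive probability vector. Attach the pattern $(S,2,p)$ to the base $s^n$. Let $(\Pi_j)$ list these patterns so that the pattern of each base outside $\mathscr S$ occurs infinitely often.

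\subsubsection*{Verification of \eqref{H2}}
Exactly $L$ digits are biased, so $\|P_L\|_\infty\le(1+\delta\ell)^L\le q^{\eta/4}$. Hence $|\int_I(P_L-1)|\le q^{\eta/4}|I|$. If $L$ is allowed, pick $y\in\mathcal A_\eta\cap(q^{1/2},q]$. For $|I|\le1/q$ we then have
\[
g(|I|)/|I|\ge y\,g(1/y)\ge y^\eta\ge q^{\eta/2}.
\]
Thus $\Delta_g(P_L)\le q^{-\eta/4}$, which tends to zero.

\subsubsection*{The targets}
Consider the pattern of $s^n$ and a test $\theta=(s,w,0,m)$, where $|w|=m$ divides $\ell$. Cut a random word $v$ of law $p$ into $\ell/m$ consecutive pieces of length $m$. Since $\sum_d\zeta(d)=0$, the expected number of pieces equal to $w$ is
\begin{equation}\label{count}
s^{-m}\Bigl(\frac\ell m+\delta\sum_{i=1}^m\zeta(w_i)\sum_{0\le t<\ell/m}\cos\frac{2\pi(tm+i)}n\Bigr).
\end{equation}
For a uniform word, the corresponding number is $\ell u(\theta)$.

Suppose that $m\in\mathfrak M(s)$. Then $e(m/n)\ne1$ and $e(\ell/n)=1$, so the inner sum vanishes and \eqref{count} equals $\ell u(\theta)$. Consequently $|\overline F_N-u(\theta)|\le\ell/N$ for all $L$ and $N$. During stage $j$ this is at most $1/j$, by \eqref{era}. Patterns whose base is not a power of $s$ have target exactly $u(\theta)$. So a point following $\omega$ is simply normal in every base of $\mathscr S$.

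Suppose that $m=n$. Then the inner sum for $i=n$ equals $\ell/n$, so \eqref{count} changes when $w_n$ is changed from 0 to 1. Hence for some $w$ it equals $\ell(u(\theta)+\delta')$ with $\delta'\ne0$. At each stage $j$ using this pattern, the time $N=2\ell L_j$ has $j(N)=j$ by \eqref{era}, and its target is $u(\theta)+\delta'/2$. There are infinitely many such stages. So a point following $\omega$ is not simply normal in base $s^n$. \qed

\subsection{Proof of Theorem \ref{thm4}}

The necessity of \eqref{Vcond} follows from Proposition \ref{prop-nec}(a). The necessity of \eqref{div} in (a) follows from Proposition \ref{prop-nec}(b) with $g\equiv1$.

For the upper bound in (b) we use a theorem of Bowen \cite[Theorem 2]{Bowen}. Applied to the shift, it says that the numbers whose base-$s$ empirical measures have a limit point of entropy at most $t$ form a set of Hausdorff dimension at most $t/\log s$. Hence $\dim_{\mathrm H}\mathscr G(\mathcal V)\le d(\mathcal V)$.

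Now assume \eqref{Vcond} and \eqref{div}. Let $\alpha=0$ or $0<\alpha<d(\mathcal V)$, and put $g(r):=r^\alpha$ and $\mathcal A:=\N\setminus\{1\}$. We find patterns obeying \eqref{H2} for which every point that follows some $\omega$ lies in $\mathscr G(\mathcal V)$. All remaining assertions then follow from Propositions \ref{prop-ball}--\ref{prop-closed} and the mass distribution principle.

For a word $v\in\Z_s^\ell$ and a test $\theta=(s,w,a,k)$, put
\[
F(v;\theta):=\frac1\ell\#\{0\le n\le\ell-|w|:\ n\equiv a\ (\mathrm{mod}\ k),\ v_{n+1}\cdots v_{n+|w|}=w\}.
\]

\begin{lemma}\label{lem-words}
Let $\Theta$ be a finite set of tests with base $s$, and let $0<\eps\le\frac12$. Let $\ell_1\in\N$ satisfy $k\mid\ell_1$ and $|w|\le\eps\ell_1$ for all $(s,w,a,k)\in\Theta$. Let $\nu\in V_s$. For every sufficiently large multiple $\ell$ of $\ell_1$, there is a strictly positive probability vector $p$ on $\Z_s^\ell$ with
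\begin{equation}\label{model}
\max_vp(v)\le s^{-\alpha\ell},\qquad\Bigl|\sum_vp(v)F(v;\theta)-\nu[\theta]\Bigr|\le4\eps\quad(\theta\in\Theta).
\end{equation}
For $\nu=\mathfrak m_s$, the uniform vector has these properties.
\end{lemma}

\begin{proof}
The last assertion is clear. In general, let $\nu':=\ell_1\nu(\,\cdot\times\ell_1\widehat\Z)$. By the invariance of $\nu$, this is a $\sigma^{\ell_1}$-invariant probability measure on $\Z_s^\N$, and $\sigma^n_*\nu'=\ell_1\nu(\,\cdot\times(n+\ell_1\widehat\Z))$. Hence
\[
\nu[\theta]=\frac1{\ell_1}\sum\bigl\{\nu'(\sigma^{-n}[w]):\ 0\le n<\ell_1,\ n\equiv a\ (\mathrm{mod}\ k)\bigr\}.
\]
So the law $p'$ of the first $\ell_1$ digits under $\nu'$ satisfies the second part of \eqref{model} with error $\eps$.

The projection $\bar\nu$ of $\nu$ is the average of the measures $\sigma^n_*\nu'$, $0\le n<\ell_1$, each of which is a factor of $\nu'$. Entropy is affine and does not increase under factors. Therefore
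\[
\ell_1\dim\nu\,\log s=\ent(\bar\nu,\sigma^{\ell_1})\le\ent(\nu',\sigma^{\ell_1})\le-\sum_vp'(v)\log p'(v).
\]
For $\ell=t\ell_1$, let $p''$ be the law of a concatenation of $t$ independent words of law $p'$. Occurrences of $w$ across the junctions raise the error to at most $2\eps$.

If $\alpha>0$, then $\alpha<\dim\nu$. By the law of large numbers, the set $\{v:p''(v)\le\frac12s^{-\alpha\ell}\}$ then has $p''$-measure at least $1-\eps$ for large $t$. Condition on this set; if $\alpha=0$, omit this step. The resulting vector has entries at most $s^{-\alpha\ell}$ and error at most $3\eps$. Mixing it with the uniform vector, with weights $1-\eps$ and $\eps$, gives $p$.
\end{proof}

\subsubsection*{The patterns}
Let $(s_j)$ list each element of $\mathscr R$ infinitely often. Fix $j$, and put $s:=s_j$, $A:=j+1$ and $\eps:=1/A$. Let $\Theta$ consist of those $\theta_i$, $i\le j$, that have base $s$. Call two measures \emph{close} if they differ by at most $\eps$ on $[\theta]$ for each $\theta\in\Theta$. As $V_s$ is compact and connected, it contains a finite chain
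\[
\mathfrak m_s=\nu_0,\ \nu_1,\ \dots,\ \nu_{\mathtt r},\ \nu_{\mathtt r+1}=\mathfrak m_s\qquad(\mathtt r\ge1)
\]
such that consecutive terms are close and every element of $V_s$ is close to some term. Apply Lemma \ref{lem-words} to $\nu_1,\dots,\nu_{\mathtt r}$ with a common $\ell$. With the resulting vectors and $S:=s^\ell$, put $\Pi_j:=(S,A,p_1,\dots,p_{\mathtt r})$.

\subsubsection*{Verification of \eqref{H2}}
For $m\ge L$, an $S$-adic interval of length $S^{-m}$ has $\lambda_L$-measure at most $S^{-L-\alpha(m-L)}=q^{\alpha-1}S^{-\alpha m}$. An arc $I$ with $|I|\le1/q$ is covered by two such intervals with $S^{-m}\le S|I|$. Hence $\lambda_L(I)\le2Sq^{\alpha-1}|I|^\alpha$. The same bound holds for $\int_IP_L$, which is an average of the measures of translates of $I$. It also holds for $|I|$. So $\Delta_g(P_L)\le2Sq^{\alpha-1}\to0$, because $\alpha<1$.

\subsubsection*{The targets}
Let $L=L_j$. Define $i(m):=0$ for $m\le L$, $i(m):=i$ for $A^{i-1}L<m\le A^iL$ with $1\le i\le\mathtt r$, and $i(m):=\mathtt r+1$ for larger $m$. Let $T_j\le N<T_{j+1}$ and $m':=\lfloor N/\ell\rfloor$. By \eqref{model} and \eqref{era}, for $\theta\in\Theta$,
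\[
\overline F_N(\theta;\Pi_j,L)=\frac1{m'}\sum_{m=1}^{m'}\nu_{i(m)}[\theta]+O(1/j)=\nu_{i(m')}[\theta]+O(1/j),
\]
with absolute implied constants. The second equality holds because $i(m)\in\{i(m'),i(m')-1\}$ for all but at most $m'/A$ of the indices $m\le m'$.

Now fix $s\in\mathscr R$. Put $\nu^{(N)}:=\nu_{i(m')}$ as above if $s_{j(N)}=s$, and $\nu^{(N)}:=\mathfrak m_s$ otherwise. If $x$ follows $\omega$, then $\mathcal E_N^s(x)[\theta]-\nu^{(N)}[\theta]\to0$ for all tests with base $s$. So $V_s(x)$ is the set of limit points of $(\nu^{(N)})$. This sequence stays in the closed set $V_s$. By \eqref{era}, it visits every term of the chain during each stage with $s_j=s$, and these chains become dense in $V_s$. Hence $V_s(x)=V_s$. \qed

\part{Measure-theoretic properties}

\section{Ball conditions and digit frequencies}\label{sec-ball}

\subsection{Proof of Proposition \ref{prop-ball}}
Fix $\omega$ and an arc $I$. Integration by parts, Lemma \ref{lem-block}(a) and \eqref{L-choice} give
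\[
\Bigl|\int_I(R_j-R_{j-1})\Bigr|=\Bigl|\int_IR_{j-1}(P_j-1)\Bigr|\le\Gamma_j\sup_{I'\subseteq I}\Bigl|\int_{I'}(P_j-1)\Bigr|\le2^{-j}\min\bigl\{g(|I|),\,q_j^{-1/2}\bigr\},
\]
where $I'$ runs over subarcs. So the distribution functions of the $R_j$ converge uniformly. It follows that $\mu_\omega$ has no atoms and that $\mu_\omega(I)=\lim\int_IR_j$. Summing over the stages, we obtain
\begin{equation}\label{disc}
\mu_\omega(I)\le|I|+g(|I|),\qquad\Bigl|\mu_\omega(I)-\int_IR_j\Bigr|\le q_{j+1}^{-1/2}\quad(j\ge0).
\end{equation}
Averaging the first inequality over $\omega$ proves the proposition. \qed

\subsection{Proof of Proposition \ref{prop-follow}}
Fix $\omega$. For $N\ge T_1$ and $j=j(N)$, put $U_N:=U(j,L_j,N)$ and $Q_N:=H_j^N$. Then $U_N$ is a disjoint union of at most $Q_N$ arcs, and $Q_{N+1}\ge2Q_N$. By \eqref{disc} and the bound $R_j\le\Gamma_jP_j$,
\[
\mu_\omega(U_N)\le\Gamma_j\int_{U_N}P_j+Q_Nq_{j+1}^{-1/2}.
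\]
The first term is at most $N^{-2}\rho(Q_N^2)$, by \eqref{U-bound} and \eqref{T-choice}. So is the second, by the last condition of \eqref{L-choice} at stage $j+1$, since $N<T_{j+1}$ and $Q_N\le H_{j+1}^{T_{j+1}}$. Therefore
\begin{equation}\label{tail}
\mu_\omega(U_N)\le2N^{-2}\rho(Q_N^2).
\end{equation}
By the Borel--Cantelli lemma, $\mu_\omega$-almost every $x$ lies in only finitely many $U_N$. Every such $x$ follows $\omega$. \qed

\section{Fourier coefficients}\label{sec-fourier}

\subsection{Proof of Proposition \ref{prop-decay}}
For $n\ne0$, let $\Omega_n$ be the set of $\omega$ such that $|n|\in J_j(L_j)$ for some $j$. The number $|n|$ lies in at most one of the windows $J_j(L)$, $j\ge1$, $L\in\Lambda_j$. So \eqref{weights} gives
\begin{equation}\label{Omega-n}
\mathbb P(\Omega_n)\le\tfrac14\phi(|n|).
\end{equation}
By \eqref{spectrum}, $\widehat\mu_\omega(n)=0$ for $\omega\notin\Omega_n$. Hence $|\widehat\mu(n)|\le\mathbb P(\Omega_n)\le\frac14\phi(|n|)$. \qed

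\subsection{Proof of Proposition \ref{prop-closed}}
Here $\rho=\phi$. Put $K_\omega:=\T\setminus\bigcup_{N\ge T_1}U_N$. Every point of $K_\omega$ follows $\omega$. By \eqref{tail} and \eqref{T1}, $\mu_\omega(K_\omega)\ge7/8$. Each $U_N$ is open and depends on one coordinate of $\omega$, so $\{(\omega,x):x\in K_\omega\}$ is compact. Its projection $\bigcup_\omega K_\omega$ is therefore compact, and contains the support of
\[
\widetilde\mu:=\frac1Z\int\mu_\omega|_{K_\omega}\,d\mathbb P(\omega),\qquad Z:=\int\mu_\omega(K_\omega)\,d\mathbb P(\omega)\ge\frac12 .
\]
Clearly $\widetilde\mu\le2\mu$. In view of \eqref{Omega-n}, the bound \eqref{decay} for $\widetilde\mu$ will follow from
\begin{equation}\label{restricted}
\Bigl|\int_{K_\omega}e(nx)\,d\mu_\omega(x)\Bigr|\le\tfrac14\phi(|n|)\quad\text{for }n\ne0,\ \omega\notin\Omega_n.
\end{equation}

For such $n$ and $\omega$ there is $j\ge0$ with $D_j^4\le|n|<q_{j+1}^{1/4}$. The polynomial $R_j$ has fewer than $2D_j$ frequencies, all of modulus at most $|n|/2$, and its coefficients are bounded by one. So for every arc $I$,
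\[
\Bigl|\int_Ie(nx)R_j(x)\,dx\Bigr|\le\frac{4D_j}{\pi|n|}\le2|n|^{-3/4}.
\]
By \eqref{disc} and integration by parts, replacing $R_j\,dx$ by $\mu_\omega$ changes this integral by at most $(1+2\pi|n|)q_{j+1}^{-1/2}\le8/|n|$. Hence
\begin{equation}\label{arc}
\Bigl|\int_Ie(nx)\,d\mu_\omega(x)\Bigr|\le10|n|^{-3/4}.
\end{equation}

Let $U'$ be the union of the sets $U_N$ with $Q_N^2\le|n|$. It is a disjoint union of at most $2|n|^{1/2}$ arcs, and it is empty unless $|n|\ge2^{T_1}$. By \eqref{arc} and \eqref{T1}, we have $|\int_{U'}e(nx)\,d\mu_\omega|\le\phi(|n|)/8$. By \eqref{tail}, the remaining sets satisfy
\[
\sum_{N:\,Q_N^2>|n|}\mu_\omega(U_N)\le\frac{2\phi(|n|)}{T_1-1}\le\frac{\phi(|n|)}8 .
\]
Since $\widehat\mu_\omega(n)=0$, these two bounds give \eqref{restricted}. \qed

\part{Normality}

\section{Large deviations in multiplicatively independent bases}\label{sec-LD}

\subsection{Weighted exponential sums}
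The next lemma is a uniform, exponential form of the theorems of Cassels \cite{Cassels}, Schmidt \cite{S1}, and Feldman and Smorodinsky \cite{FS}. Combining a martingale decomposition with an irrational rotation is an idea found in the work of Hochman and Shmerkin \cite{HS} and of Hochman \cite{Hochman}.

\begin{lemma}\label{lem-LD}
Let $b,S\ge2$ be integers with $b\not\sim S$. Let $h\in\Z\setminus\{0\}$, $\eps>0$ and $0<\gamma\le1/S$. There are $C,c>0$ with the following property. Let $\lambda$ be the law of $x=\sum d_mS^{-m}$, where the digits $d_m$ are independent and take each value in $\Z_S$ with probability at least $\gamma$. Then for all $N$ and all complex numbers $a_n$ with $|a_n|\le1$,
\[
\lambda\Bigl\{x:\Bigl|\sum_{0\le n<N}a_ne(hb^nx)\Bigr|>\eps N\Bigr\}\le Ce^{-cN}.
\]
\end{lemma}

\begin{proof}
Put $\beta:=\log b/\log S$, $m(n):=\lfloor n\beta\rfloor$ and $X_n:=e(hb^nx)$. Let $\E_m$ be the conditional expectation given $d_1,\dots,d_m$, with $\E_m:=\E$ for $m\le0$. For an integer $K$ to be chosen, write
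\begin{equation}\label{three}
X_n=\bigl(X_n-\E_{m(n)+K}X_n\bigr)+\E_{m(n)-K}X_n+\bigl(\E_{m(n)+K}-\E_{m(n)-K}\bigr)X_n.
\end{equation}
The first term has modulus at most $2\pi|h|b^nS^{-m(n)-K}\le2\pi|h|S^{1-K}$.

For the second term, set aside mass $\gamma$ on each of the digits 0 and 1. This gives
\[
|\E\,e(td_m)|\le G(t):=1-2\gamma+2\gamma|\cos\pi t|\le1\qquad(t\in\mathbb R).
\]
Suppose that $m(n)\ge K$. Using independence, and keeping only the factors with $m\le m(n)$, we get
\[
|\E_{m(n)-K}X_n|=\prod_{m>m(n)-K}|\E\,e(hb^nS^{-m}d_m)|\le G_K(\{n\beta\}),\qquad G_K(y):=\prod_{i=0}^{K-1}G(hS^{y+i}).
\]
Let $\|t\|$ be the distance from $t$ to $\Z$. If $0<\|t\|<1/(2S)$, then $\|St\|=S\|t\|$. So whenever $S^y$ is irrational, we have $\|hS^{y+i}\|\ge1/(2S)$ for infinitely many $i$, and thus $G_K(y)\to0$ as $K\to\infty$. By dominated convergence we can fix $K$ with
\[
\int_0^1G_K<\frac\eps3,\qquad 2\pi|h|S^{1-K}<\frac\eps3.
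\]
As $\beta$ is irrational, $\{n\beta\}$ is equidistributed, and $N^{-1}\sum_{n<N}G_K(\{n\beta\})\to\int_0^1G_K$. Hence, for $N\ge N_0$, the first two terms of \eqref{three} contribute at most $2\eps N/3$ to $|\sum a_nX_n|$. Here $K$ and $N_0$ depend only on $b,S,h,\eps,\gamma$.

The third terms contribute $\sum_{m\ge1}Y_m$, where
\[
Y_m:=\sum\bigl\{a_n(\E_m-\E_{m-1})X_n:\ 0\le n<N,\ m-K\le m(n)<m+K\bigr\}.
\]
The $Y_m$ are martingale differences. They are bounded by $B:=2(2K/\beta+1)$ and vanish for $m>N\beta+K$. The Azuma--Hoeffding inequality, applied to the real and imaginary parts, gives
\[
\lambda\Bigl\{\Bigl|\sum_mY_m\Bigr|>\frac{\eps N}3\Bigr\}\le4\exp\Bigl(-\frac{\eps^2N^2}{36B^2(N\beta+K)}\Bigr).
\]
This proves the lemma for $N\ge N_0$. Smaller $N$ are absorbed into $C$.
\end{proof}

\subsection{Proof of Proposition \ref{prop-LD}}
Let $\theta=(b,w,a,k)$. By Lemma \ref{lem-block}(b), it suffices to show that $\lambda_L(B)\le Ce^{-cN}$, uniformly in $L$.

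\emph{Case 1: $S$ is not a power of $b$.} Since $b\in\mathscr R$, this means that $b\not\sim S$. The word $w$ corresponds to an interval of length $b^{-|w|}$. Bound its indicator function above and below by trigonometric polynomials whose means are within $\eps/2$ of $b^{-|w|}$. This gives a constant $C'=C'(\theta,\eps)$ such that, for all $x$ and $N$,
\begin{equation}\label{sandwich}
|F_N(x;\theta)-u(\theta)|\le\frac\eps2+\frac1N+\frac{C'}N\sum_{0<|h|\le C'}\Bigl|\sum_{\substack{0\le n<N\\ n\equiv a\ (\mathrm{mod}\ k)}}e(hb^nx)\Bigr|.
\end{equation}
Apply Lemma \ref{lem-LD} to each of these finitely many sums, with $\gamma$ the smallest entry of the vectors $p_i$. This $\gamma$ does not depend on $L$, so the claim follows.

\emph{Case 2: $S=b^\ell$.} Now $NF_N(x;\theta)$ is a function of the first $N+|w|$ independent digits $d_m$. Changing one of them changes it by at most $\ell+|w|$. The bounded differences inequality gives
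\[
\lambda_L(B)\le2\exp\Bigl(-\frac{2\eps^2N^2}{(N+|w|)(\ell+|w|)^2}\Bigr),
\]
which is again uniform in $L$. \qed

\section{The necessary conditions}\label{sec-nec}

\subsection{Proof of Proposition \ref{prop-nec}}
Fix $b\ge2$, $h\ne0$ and a sequence $a_n\in\{0,1\}$. Put $W_N(x):=\sum_{0\le n<N}a_ne(hb^nx)$. Since $|h|(b^v-b^n)\ge b^{v-1}$ for $n<v$, we have
\begin{equation}\label{L2}
\int|W_N|^2\,d\mu\le N+2\sum_{1\le v<N}a_v\,v\sup_{|k|\ge b^{v-1}}|\widehat\mu(k)|.
\end{equation}

(a) If $\mu$ is Rajchman, the right side of \eqref{L2} is $o(N^2)$. By \eqref{sandwich}, $F_N(\cdot;\theta)\to u(\theta)$ in $L^1(\mu)$ for every test. Along a diagonal subsequence, the convergence holds almost everywhere for all tests at once. Along that subsequence, $\mathcal E_N^s(x)\to\mathfrak m_s$ for all $s$.

(b) By \eqref{sandwich}, it suffices to show for each $\eps>0$ that $\limsup|W_N|/N\le2\eps$ almost everywhere. Lebesgue measure satisfies the hypotheses of Lemma \ref{lem-LD} with $S=b+1$. Let $c$ be the resulting exponent, which does not depend on the coefficients. Choose $\eta\in(0,1)$ with $b^\eta\le e^{c/2}$. Call an index $v\ge0$ \emph{heavy} if $g(b^{-v})\ge b^{v(\eta-1)}$, and \emph{light} otherwise. Split $W_N=W_N'+W_N''$ into the sums over light and over heavy indices.

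\emph{The light indices.} Let $v$ be light and large. The function $W'_{v+1}$ varies by at most $4\pi|h|$ on any interval of length $b^{-v}$. So the set $\{|W'_{v+1}|>2\eps(v+1)\}$ is covered by $b$-adic intervals $I$ of that length on which $|W'_{v+1}|>\eps(v+1)$. By Lemma \ref{lem-LD}, their total length is at most $Ce^{-cv}$. By \eqref{ball}, each satisfies $\mu(I)\le Cb^{\eta v}|I|$. Hence the set has $\mu$-measure at most $Ce^{-cv/2}$.

By the Borel--Cantelli lemma, for almost every $x$ we have $|W'_{v+1}|\le2\eps(v+1)$ for all large light $v$. The sum $W_N'$ changes only at light indices. So $\limsup|W_N'|/N\le2\eps$ almost everywhere.

\emph{The heavy indices.} Let $v$ be heavy and large, and let $b^{v-2}<n\le b^{v-1}$. Then
\[
g(1/n)\ge g(b^{-v})\ge(b^2n)^{\eta-1}\ge n^{\eta/2-1}.
\]
All these $n$ therefore lie in $\mathcal A_{\eta/2}$. Together they contribute at least a constant times $\phi(b^{v-1})/v$ to the series \eqref{joint} for $\eta/2$, which converges by hypothesis. Applying \eqref{L2} to $W_N''$, we conclude that
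\[
\sum_{N\ge1}\frac1{N^3}\int|W_N''|^2\,d\mu\le C+C\sum_{v\ge1\text{ heavy}}\frac{\phi(b^{v-1})}v<\infty .
\]
We finish as in \cite{DEL}. For almost every $x$, the series $\sum N^{-3}|W_N''(x)|^2$ converges. If $|W''_N(x)|\ge\delta N$ for some $\delta\in(0,1)$, then $|W''_{N'}(x)|\ge\delta N/2$ for $N\le N'\le(1+\delta/2)N$. These $N'$ contribute at least a constant times $\delta^3$ to the series, so this can happen for only finitely many $N$. Thus $W_N''/N\to0$ almost everywhere. \qed

\subsection{Proof of Theorem \ref{thm3}(b)}
We combine Baire's theorem with a fact used in a similar way in \cite{EPS}: a measure that vanishes on an interval has a large Fourier coefficient at some non-zero frequency.

Fix $\eps\in(0,1)$. If $\|b^Nx\|<b^{-\eps N}$, then the $\lfloor\eps N\rfloor$ digits of $x$ after the $N$th are all equal. For a number that is simply normal in base $b$, this happens for only finitely many $N$. So $\supp\mu$ is the union of the closed sets
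\[
Z_m:=\{x\in\supp\mu:\ \|b^Nx\|\ge b^{-\eps N}\text{ for all }N\ge m\}.
\]
By Baire's theorem, there are $m$ and an open arc $I$ with $\emptyset\ne I\cap\supp\mu\subseteq Z_m$. Choose a smooth function $\chi\ge0$, supported in $I$, such that $\mu':=\chi\mu$ is a probability measure. Since $\widehat{\mu'}=\widehat\chi*\widehat\mu$ and $\widehat\chi$ decays rapidly,
\[
|\widehat{\mu'}(n)|\le C\bigl(\phi(|n|/2)+|n|^{-1}\bigr)\qquad(|n|\ge2).
\]

Let $N\ge m$ be large. Put $\delta:=b^{-\eps N}$ and $\psi(x):=\max\{0,1-\|x\|/\delta\}$. The Fourier coefficients of $\psi$ are non-negative and sum to one, and $\widehat\psi(0)=\delta$. Since $\psi(b^Nx)$ vanishes on $Z_m$,
\[
0=\int\psi(b^Nx)\,d\mu'(x)\ge\delta-\sup_{k\ne0}|\widehat{\mu'}(kb^N)|\ge b^{-\eps N}-C\bigl(\phi(b^{N-1})+b^{-N}\bigr).
\]
Thus $\phi(b^{N-1})\ge cb^{-\eps N}$ for all large $N$. By monotonicity, $\phi(t)\ge ct^{-\eps}$ for all large $t$. As $\eps$ was arbitrary, $\phi$ is subpolynomial. \qed

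\begin{thebibliography}{99}\small

\bibitem{BBL} V.~Becher, Y.~Bugeaud and S.~Lew Deveali, \emph{Normal numbers to multiplicatively independent bases in Cantor sets of Hausdorff dimension zero}, arXiv:2612.09007.

\bibitem{BBS} V.~Becher, Y.~Bugeaud and T.~A.~Slaman, \emph{On simply normal numbers to different bases}, Math. Ann. 364 (2016), 125--150.

\bibitem{Bowen} R.~Bowen, \emph{Topological entropy for noncompact sets}, Trans. Amer. Math. Soc. 184 (1973), 125--136.

\bibitem{BMP} G.~Brown, W.~Moran and C.~E.~M.~Pearce, \emph{Riesz products and normal numbers}, J. London Math. Soc. (2) 32 (1985), 12--18.

\bibitem{Bugeaud} Y.~Bugeaud, \emph{Distribution modulo one and Diophantine approximation}, Cambridge University Press, 2012.

\bibitem{Cassels} J.~W.~S.~Cassels, \emph{On a problem of Steinhaus about normal numbers}, Colloq. Math. 7 (1959), 95--101.

\bibitem{Colebrook} C.~M.~Colebrook, \emph{The Hausdorff dimension of certain sets of nonnormal numbers}, Michigan Math. J. 17 (1970), 103--116.

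\bibitem{DEL} H.~Davenport, P.~Erd\H os and W.~J.~LeVeque, \emph{On Weyl's criterion for uniform distribution}, Michigan Math. J. 10 (1963), 311--314.

\bibitem{EPS} F.~Ekstr\"om, T.~Persson and J.~Schmeling, \emph{On the Fourier dimension and a modification}, J. Fractal Geom. 2 (2015), 309--337.

\bibitem{FS} J.~Feldman and M.~Smorodinsky, \emph{Normal numbers from independent processes}, Ergodic Theory Dynam. Systems 12 (1992), 707--712.

\bibitem{GMSZ} X.~Gao, J.~Ma, K.~Song and Y.~Zhang, \emph{Fourier decay rate of coin-tossing type measures}, arXiv:1804.00865.

\bibitem{Hochman} M.~Hochman, \emph{A short proof of Host's equidistribution theorem}, Israel J. Math. 251 (2022), 527--539.

\bibitem{HS} M.~Hochman and P.~Shmerkin, \emph{Equidistribution from fractal measures}, Invent. Math. 202 (2015), 427--479.

\bibitem{KS} J.-P.~Kahane and R.~Salem, \emph{Distribution modulo 1 and sets of uniqueness}, Bull. Amer. Math. Soc. 70 (1964), 259--261.

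\bibitem{LX} C.-K.~Lai and Y.-H.~Xie, \emph{On constructions of full-dimensional absolutely normal sets of uniqueness}, arXiv:2601.03402.

\bibitem{Lyons} R.~Lyons, \emph{The measure of non-normal sets}, Invent. Math. 83 (1986), 605--616.

\bibitem{Pollington} A.~D.~Pollington, \emph{The Hausdorff dimension of a set of normal numbers}, Pacific J. Math. 95 (1981), 193--204.

\bibitem{PZ1} M.~Pramanik and J.~Zhang, \emph{On odd-normal numbers}, arXiv:2403.01358.

\bibitem{PZ2} M.~Pramanik and J.~Zhang, \emph{Measures supported on partly normal numbers}, arXiv:2408.03473.

\bibitem{S1} W.~M.~Schmidt, \emph{On normal numbers}, Pacific J. Math. 10 (1960), 661--672.

\bibitem{S2} W.~M.~Schmidt, \emph{\"Uber die Normalit\"at von Zahlen zu verschiedenen Basen}, Acta Arith. 7 (1961/62), 299--309.

\bibitem{Sigmund} K.~Sigmund, \emph{On dynamical systems with the specification property}, Trans. Amer. Math. Soc. 190 (1974), 285--299.

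\end{thebibliography}
\end{document}
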